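\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\ep{\varepsilon}
\newcommand\Bf{{\mathbf f}}
\newcommand\Bp{{\mathbf p}}
\newcommand\Bv{{\mathbf v}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\Bz{{\mathbf z}}
\newcommand\CP{{\mathcal P}}
\newcommand\tn[1]{\|#1\|_{\R/\Z}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[A short proof of Nguyen's condition number bound]{A short proof of Nguyen's condition number bound for random polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
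Nguyen showed that a random polynomial system with subgaussian, possibly discrete, coefficients is unlikely to be close to having a real double root. This note gives a short proof, based on a covering of the sphere obtained from Dirichlet's approximation theorem. The proof includes perturbed systems, and allows somewhat larger perturbations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random matrices}
The difficulty in bounding the condition number of an $n\times n$ random matrix lies in its least singular value $\sigma_n$. For Gaussian entries, the law of $\sigma_n$ was found by Edelman \cite{Edelman}. For iid subgaussian entries of mean zero and variance one, Rudelson and Vershynin \cite{RV} proved that
$$\P(\sigma_n\le \ep n^{-1/2})\le C\ep+c^n$$
with $0<c<1$. They first remove the compressible vectors. The remaining ones are divided into structured and unstructured vectors according to their least common denominator (LCD), and each class has its own argument.

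\subsection{Random polynomial systems}
Condition numbers of Gaussian polynomial systems were estimated by Shub and Smale \cite{SS} for complex roots, and by Cucker, Krick, Malajovich and Wschebor \cite{CKMW} for real roots. Both works use the invariance of the Gaussian law. Nguyen \cite{Ng} adapted the method of \cite{RV} to the following model, which has no such invariance.

Let $\xi$ be a real random variable with
\begin{equation}\label{eqn:xi}
\E\xi=0,\qquad \E\xi^2=1,\qquad \P(|\xi|\ge t)=O(e^{-t^2/T_0})\quad (t>0)
\end{equation}
for some $T_0>0$. Put $[n]=\{1,\dots,n\}$. For a tuple $I=(i_1,\dots,i_k)$ write $x_I=x_{i_1}\cdots x_{i_k}$. The system $\Bf=(f_1,\dots,f_{n-1})$ of degree $d\ge2$ is given by
$$f_l(\Bx)=\sum_{I\in[n]^d}c^{(l)}_Ix_I+\sum_{I\in[n]^d}a^{(l)}_Ix_I,\qquad \Bx\in\R^n,$$
where the $c_I^{(l)}$ are fixed real numbers and the $a_I^{(l)}$ are independent copies of $\xi$. Accordingly $\Bf=\Bf_{det}+\Bf_{rand}$. We write $D_\Bx^{(k)}$, $D_{\Bx,det}^{(k)}$, $D_{\Bx,rand}^{(k)}$ for the $k$-th derivatives of these three maps at $\Bx$, and omit the superscript if $k=1$. The deterministic part is \emph{$\gamma$-controlled} if
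\begin{equation}\label{eqn:controlled}
\|D^{(k)}_{\Bx,det}(\By_1,\dots,\By_k)\|_2^2\le n^\gamma
\quad\text{for } 0\le k\le d \text{ and } \Bx,\By_1,\dots,\By_k\in S^{n-1}.
\end{equation}
Closeness to a real double root is measured by
$$L:=\min_{\Bx,\By\in S^{n-1},\ \Bx\perp\By}\ \sqrt{\frac{\|\Bf(\Bx)\|_2}{(d^{9/2}n)^{1/2}}+\frac{\|D_\Bx(\By)\|_2^2}{d^{9/2}n}}.$$

\begin{theorem}[Nguyen \cite{Ng}]\label{theorem:Ng}
Let $\gamma\le19/18$. There are $K_0,\ep_0>0$ and $0<c_0<1$, depending on $\xi$ and $\gamma$, such that if $\Bf_{det}$ is $\gamma$-controlled and $2\le d\le n^{\ep_0}$, then for all $\ep>0$
$$\P(L\le\ep)\le K_0^n(d^{9/4}+n^{\gamma/2-1/2})^n\ep+c_0^n.$$
If $\Bf_{det}=0$, the bound holds with $K_0^nd^{9n/4}\ep+c_0^n$ on the right.
\end{theorem}

Erg\"ur, Paouris and Rojas \cite{EPR1,EPR2} later estimated the real condition number for other broad families of distributions. They assume a small ball bound at every scale, which excludes discrete coefficients. For such coefficients we know of no proof of Theorem \ref{theorem:Ng} besides the one in \cite{Ng}.

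\subsection{The result}
We prove Theorem \ref{theorem:Ng} in a slightly stronger form.

\begin{theorem}[Main theorem]\label{theorem:main}
Let $\xi$ satisfy \eqref{eqn:xi}. There are $K_0,\ep_0>0$ and $0<c_0<1$, depending only on $\xi$, such that if $\Bf_{det}$ is $\gamma$-controlled with $\gamma\le7/6$ and $2\le d\le n^{\ep_0}$, then for all $\ep>0$
$$\P(L\le\ep)\le K_0^n(d^{2}+n^{\gamma/2-1/2})^n\ep+c_0^n.$$
\end{theorem}

The assertion of Theorem \ref{theorem:Ng} for $\Bf_{det}=0$ follows on taking $\gamma=1$ and doubling $K_0$.

The proof in \cite{Ng} has two arguments for incompressible vectors $\Bx$. When $\Bx^{\otimes d}=(x_I)_{I\in[n]^d}$ has large LCD, it combines the small ball theorem of \cite{RV,RV-rec} with a volume computation in a spherical shell. When the LCD is small, it passes to dyadic level sets, transfers the arithmetic structure from $\Bx^{\otimes d}$ to $\Bx$, and builds a net for each level set.

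Our observation is that this division is unnecessary. By Dirichlet's theorem \emph{every} vector is structured at some scale. We cover all incompressible vectors by balls of the corresponding radii, indexed by integer points. A single harmonic sum then bounds the expected total radius of the balls on which $\Bf$ nearly vanishes, whereas a near double root forces this total to be large. No volume computation, level sets or transfer of structure are needed, and no Littlewood--Offord theorem is quoted. The only results we quote are Hoeffding's inequality and the usual bound on nets of the sphere.

Several ingredients come from earlier work. The slow growth of $\Bf$ near a double root, its use in a first moment argument, and the splitting of $\Bx^{\otimes d}$ into multiples of $\Bx$ are from \cite{Ng}. The removal of compressible vectors, the LCD (of which \eqref{eqn:theta} is a variant), and approximation by integer directions are from \cite{RV,RV-rec}. Tikhomirov's threshold function \cite{Tik} also gives each vector its own scale, and lattice nets are counted in the $\ell_1$-norm by Livshyts \cite{Liv}. Lemma \ref{lemma:fourier} is the standard Fourier estimate of Esseen and Hal\'asz \cite{Hal}, with a Gaussian kernel as in Tao and Vu \cite{TV}, tensorized as in \cite{RV}.

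Section \ref{section:ideas} deduces Theorem \ref{theorem:main} from three statements, which are proved in Sections \ref{section:cover}, \ref{section:norm} and \ref{section:compressible}. The appendix contains the proof of the Fourier estimate.

\section{Proof of Theorem \ref{theorem:main}: the main steps}\label{section:ideas}

Constants, including implied ones, depend only on $\xi$. The positive constants $C,c$ may change from line to line. Since $n\ge2^{1/\ep_0}$, taking $\ep_0\le1/24$ small enough allows us to assume that $n$ is large. Set
$$M:=d^2+n^{\gamma/2-1/2},\qquad\text{so that}\qquad 1\le M\le2n^{1/12}.$$

\subsection{Growth along an arc}
We begin with a routine bound for the derivatives.

\begin{theorem}[Operator norm]\label{theorem:norm}
There is a constant $C_0\ge1$ such that, with probability at least $1-e^{-n}$, for all $\|\Bx\|_2\le1$ and $\By\in S^{n-1}$,
\begin{equation}\label{eqn:norm}
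\|D_\Bx(\By)\|_2\le C_0M\sqrt n,\qquad \|D^{(2)}_\Bx(\By,\By)\|_2\le C_0dM\sqrt n.
\end{equation}
\end{theorem}

On this event $\Bf$ is $C_0M\sqrt n$-Lipschitz on the unit ball.

\begin{claim}\label{claim:arc}
Suppose that \eqref{eqn:norm} holds and $L\le\ep$. Then there are orthonormal $\Bx,\By$ such that
$$\|\Bf(\Bx\cos t+\By\sin t)\|_2\le n\ep^2\qquad\text{for } 0\le t\le\ep.$$
\end{claim}

\begin{proof}(of Claim \ref{claim:arc})
Let $\Bx,\By$ attain the minimum defining $L$. Put $\Bx_t=\Bx\cos t+\By\sin t$ and $g(t)=\Bf(\Bx_t)$. Then $\|g(0)\|_2\le d^{9/4}\sqrt n\,\ep^2$ and $\|g'(0)\|_2\le d^{9/4}\sqrt n\,\ep$, while
$$\|g''(t)\|_2=\|D^{(2)}_{\Bx_t}(\Bx_t',\Bx_t')-D_{\Bx_t}(\Bx_t)\|_2\le2C_0dM\sqrt n.$$
By Taylor's formula, $\|g(t)\|_2\le(2d^{9/4}+C_0dM)\sqrt n\,\ep^2=O(n^{5/8}\ep^2)$ on $[0,\ep]$.
\end{proof}

\subsection{Covering by balls of different radii}
It is convenient to measure sparsity by the $\ell_1$-norm.

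\begin{definition}
A vector $\Bx\in S^{n-1}$ is \emph{compressible} if $\|\Bx\|_1<n^{0.4}$, and \emph{incompressible} otherwise.
\end{definition}

\begin{theorem}[Compressible vectors]\label{theorem:compressible}
With probability at least $1-e^{-cn}$, every compressible $\Bx$ satisfies $\|\Bf(\Bx)\|_2>1$.
\end{theorem}

To motivate the main step, take $\xi$ Gaussian and cover the sphere by $(C/r)^{n-1}$ balls of radius $r$. The event $\|\Bf\|_2\le Hr\sqrt n$ has probability at most $(CHr)^{n-1}$ at each center. The balls where it occurs therefore have expected total radius at most $r(C^2H)^{n-1}$. For discrete $\xi$ this small ball bound fails when $r=Q^{-n}$ is exponentially small. The conclusion survives, however, if the radii may vary.

\begin{theorem}[Covering]\label{theorem:cover}
There is a constant $C_1\ge1$ with the following property. For each integer $2\le Q\le n^{0.18}$, the incompressible vectors are covered by a finite deterministic family of closed balls $B(\Bx_\Bp,r_\Bp)$, $\Bp\in\CP$, with $\Bx_\Bp\in S^{n-1}$ and $r_\Bp\ge Q^{-n}/n$, such that for all $H\ge1$
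$$\sum_{\Bp\in\CP}r_\Bp\,\P\big(\|\Bf(\Bx_\Bp)\|_2\le Hr_\Bp\sqrt n\big)\le(C_1H/Q)^n.$$
\end{theorem}

\begin{proof}(of Theorem \ref{theorem:main})
Choose
$$H=2C_0M,\qquad Q=\lceil2C_1H\rceil^2,\qquad \ep_*=Q^{-n/2}/n.$$
As $Q=O(n^{1/6})$, Theorem \ref{theorem:cover} applies. Call a ball \emph{bad} if $\|\Bf(\Bx_\Bp)\|_2\le Hr_\Bp\sqrt n$, and let $W$ be the sum of the radii of the bad balls. Then $\E W\le(C_1H/Q)^n\le2^{-n}Q^{-n/2}=n2^{-n}\ep_*$.

Suppose that $L\le\ep_*$ and that the events of Theorems \ref{theorem:norm} and \ref{theorem:compressible} hold. Each point $\Bz$ of the arc from Claim \ref{claim:arc} has $\|\Bf(\Bz)\|_2\le n\ep_*^2=Q^{-n}/n$. Hence $\Bz$ is incompressible and lies in some $B(\Bx_\Bp,r_\Bp)$. This ball is bad, because
$$\|\Bf(\Bx_\Bp)\|_2\le Q^{-n}/n+C_0M\sqrt n\,r_\Bp\le Hr_\Bp\sqrt n.$$
So the bad balls cover the arc. Projecting onto the direction $\By$ gives $2W\ge\sin\ep_*\ge\ep_*/2$. By Markov's inequality,
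$$\P(L\le\ep_*)\le e^{-n}+e^{-cn}+4n2^{-n}\le c_0^n.$$
This proves the theorem for $\ep\le\ep_*$. For $\ep>\ep_*$ take $K_0=12C_0C_1$. Then $(K_0M)^n\ge2^nQ^{n/2}\ge1/\ep_*$, so the asserted bound exceeds one.
\end{proof}

\subsection{A Fourier estimate}
Theorems \ref{theorem:compressible} and \ref{theorem:cover} rest on the same inequality, proved in Appendix \ref{appendix:fourier}. For $\Bv\in\R^m$, in any dimension $m$, let $\tn{\Bv}$ be the Euclidean distance from $\Bv$ to $\Z^m$.

\begin{lemma}\label{lemma:fourier}
There are constants $b>0$ and $R\ge1$ such that for all $\Bx\in S^{n-1}$ and $u,\delta>0$,
$$\P\big(\|\Bf(\Bx)\|_2\le u\delta\sqrt n\big)\le e^{\pi u^2n}\sup_{\delta/R\le r\le\delta}\Phi_\Bx(r)^{n-1},$$
where
$$\Phi_\Bx(r):=r\int_\R\exp\big(-\pi r^2t^2-b\tn{t\Bx^{\otimes d}}^2\big)\,dt.$$
\end{lemma}

\section{Proof of Theorem \ref{theorem:cover}}\label{section:cover}

Put $\alpha=\sqrt n/Q$, so that $1\le\alpha\le\sqrt n/2$. For $\Bx\in S^{n-1}$ define
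\begin{equation}\label{eqn:theta}
\theta(\Bx):=\min\big\{s\ge n/\|\Bx\|_1:\ \tn{s\Bx}\le\alpha\big\}.
\end{equation}
The minimum exists by Dirichlet's argument. Indeed, let $\Bv=n\Bx/\|\Bx\|_1$ and cut $\R^n/\Z^n$ into $Q^n$ cubes of side $1/Q$. Two of the points $0,\Bv,\dots,Q^n\Bv$ fall into one cube, so $\tn{q\Bv}\le\alpha$ for some $1\le q\le Q^n$. Since $1\le\|\Bx\|_1\le\sqrt n$, we obtain
\begin{equation}\label{eqn:range}
n\le\theta(\Bx)\|\Bx\|_1\le nQ^n,\qquad \sqrt n\le\theta(\Bx)\le nQ^n.
\end{equation}

The first step is a small ball bound down to the scale $\alpha/\theta(\Bx)$.

\begin{lemma}[A single vector]\label{lemma:single}
If $\Bx$ is incompressible and $\delta\ge\alpha/\theta(\Bx)$, then
$$\P\big(\|\Bf(\Bx)\|_2\le\delta\sqrt n\big)\le\big(C\delta\sqrt n/\|\Bx\|_1\big)^{n-1}.$$
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:single})
Write $\theta=\theta(\Bx)$, $\lambda=\|\Bx\|_1\ge n^{0.4}$, $\kappa=\lambda/(2\sqrt n)\le1/2$, and
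$$F(t)=\delta^2t^2+\tn{t\Bx^{\otimes d}}^2.$$
By Lemma \ref{lemma:fourier} with $u=1$, it suffices to show that $\int_\R e^{-c_1F(t)}dt=O(1/\kappa)$, where $c_1=\min(b,\pi/R^2)$.

Let $j=\lceil2n^{0.2}\rceil$ and $\beta=\alpha/j\ge n^{0.12}/3$. We claim that for all real $s$,
\begin{equation}\label{eqn:linear}
\delta^2s^2+\tn{s\Bx}^2\ge\min(\kappa^2s^2,\beta^2).
\end{equation}
We may take $s\ge0$, and one of the following cases applies.
\begin{itemize}
\item If $s\le\lambda/2$, we use $\tn{v}\ge|v|-v^2$ for $v\in\R$. By Cauchy--Schwarz, $\sqrt n\,\tn{s\Bx}\ge\sum_i\tn{sx_i}\ge s\lambda-s^2\ge s\lambda/2$.
\item If $\lambda/2<s<\theta/j$, then $n/\lambda\le js<\theta$. The minimality of $\theta$ gives $\alpha<\tn{js\Bx}\le j\tn{s\Bx}$.
\item If $s\ge\theta/j$, then $\delta s\ge\beta$.
\end{itemize}

The vector $\Bx^{\otimes d}$ consists of the blocks $x_I\Bx$ with $I\in[n]^{d-1}$, and $\sum_Ix_I^2=1$. Summing \eqref{eqn:linear} over $s=tx_I$ gives
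\begin{equation}\label{eqn:blocks}
F(t)\ge\sum_{I\in[n]^{d-1}}\min(\kappa^2t^2x_I^2,\beta^2)\ge\sum_{i=1}^n\min(\kappa^2t^2x_i^2,\beta^2)\ge\min(\kappa^2t^2,\beta^2).
\end{equation}
The last two steps use the subadditivity of $v\mapsto\min(v,\beta^2)$ on $[0,\infty)$. In the first of them the tuples $I$ are grouped by their first index, which is possible as $d\ge2$.

For large $t$ the sum over $i$ gives much more. The coordinates with $|x_i|\ge1/n$ contribute at least $\lambda-1\ge\lambda/2$ to $\|\Bx\|_1$, so by Cauchy--Schwarz there are at least $\lambda^2/4$ of them. If $|t|\ge n^2$, each of them has $\kappa|tx_i|\ge\sqrt n/2\ge\beta$. Hence $F(t)\ge\lambda^2\beta^2/4\ge n^{1.04}/36$ for $|t|\ge n^2$. Averaging this with $F(t)\ge\delta^2t^2$, and using \eqref{eqn:blocks} for $|t|<n^2$, we get
$$\int_\R e^{-c_1F(t)}dt\le\int_\R e^{-c_1\kappa^2t^2}dt+2n^2e^{-c_1\beta^2}+e^{-c_1n^{1.04}/72}\int_\R e^{-c_1\delta^2t^2/2}dt.$$
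The first term is $O(1/\kappa)$ and the second is $o(1)$. The third is also $o(1)$, because $1/\delta\le nQ^n\le n^n$ by \eqref{eqn:range}.
\end{proof}

\subsection{Summing over integer points}
For $\Bp\in\Z^n$, let $S_\Bp$ be the set of incompressible $\Bx$ with $\|\theta(\Bx)\Bx-\Bp\|_2\le\alpha$. Let $\CP$ be the set of $\Bp$ for which $S_\Bp$ is nonempty, and choose $\Bx_\Bp\in S_\Bp$ for each $\Bp\in\CP$. By \eqref{eqn:theta}, these sets cover the incompressible vectors.

Take $\Bx\in S_\Bp$ and $\theta=\theta(\Bx)$. Then $\|\Bp\|_2$ is within $\alpha\le\sqrt n/2$ of $\theta$, and $\|\Bp\|_1$ is within $\alpha\sqrt n\le n/2$ of $\theta\|\Bx\|_1$. By \eqref{eqn:range},
\begin{equation}\label{eqn:p}
\theta/2\le\|\Bp\|_2\le2\theta,\qquad n/2\le\|\Bp\|_1\le2\theta\|\Bx\|_1\le2nQ^n.
\end{equation}
In particular $\CP$ is finite. Moreover $\big\|\,\|\Bp\|_2\Bx-\Bp\big\|_2\le2\alpha$, so every point of $S_\Bp$ is within $2\alpha/\|\Bp\|_2$ of $\Bp/\|\Bp\|_2$. Consequently
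$$S_\Bp\subset B(\Bx_\Bp,r_\Bp),\qquad\text{where}\qquad r_\Bp:=\frac{4\alpha}{\|\Bp\|_2}\ge\frac{\alpha}{\theta(\Bx_\Bp)}\ge\frac{Q^{-n}}{n}.$$

Now let $k=\|\Bp\|_1$. From $k\le\sqrt n\|\Bp\|_2$ and \eqref{eqn:p},
$$r_\Bp\le\frac{4n}{Qk},\qquad \frac{r_\Bp\sqrt n}{\|\Bx_\Bp\|_1}\le\frac{8\alpha\sqrt n}{\theta(\Bx_\Bp)\|\Bx_\Bp\|_1}\le\frac{16n}{Qk}.$$
For $k\ge n/2$, there are at most $2^n\binom{k+n-1}{n-1}\le(Ck/n)^{n-1}$ integer points of $\ell_1$-norm $k$. Lemma \ref{lemma:single} with $\delta=Hr_\Bp$ therefore yields
\begin{align*}
\sum_{\Bp\in\CP}r_\Bp\,\P\big(\|\Bf(\Bx_\Bp)\|_2\le Hr_\Bp\sqrt n\big)
&\le\sum_{n/2\le k\le2nQ^n}\Big(\frac{Ck}{n}\Big)^{n-1}\frac{4n}{Qk}\Big(\frac{CHn}{Qk}\Big)^{n-1}\\
&=\frac{4n}{Q}\Big(\frac{C^2H}{Q}\Big)^{n-1}\sum_{n/2\le k\le2nQ^n}\frac1k.
\end{align*}
The harmonic sum is $O(n\log n)$ and $H\ge1$, so this is at most $(C_1H/Q)^n$ for a constant $C_1$ independent of $H$ and $Q$. Theorem \ref{theorem:cover} follows. \qed

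\section{The operator norm: proof of Theorem \ref{theorem:norm}}\label{section:norm}

We use two textbook facts \cite[Lemma 5.2 and Proposition 5.10]{V}. The sphere $S^{m-1}$ has an $\eta$-net of size at most $(1+2/\eta)^m$. If the $\xi_i$ are independent copies of $\xi$ and $\sum w_i^2=1$, then $\P(|\sum w_i\xi_i|\ge t)\le3e^{-ct^2}$ for all $t>0$.

Let $\|T\|$ be the maximum, over unit vectors, of the $(d+1)$-linear form
$$T(\Bv,\By_1,\dots,\By_d)=\sum_{l,i_1,\dots,i_d}a^{(l)}_{i_1\dots i_d}\,v_l\,y_{1,i_1}\cdots y_{d,i_d}.$$
Take a $1/(2d+2)$-net in each of the $d+1$ spheres. Moving the arguments to the nets one at a time changes $T$ by at most $\|T\|/2$ in total. Thus $\|T\|$ is at most twice the maximum over the nets, and for $C$ large
$$\P\big(\|T\|>2Cd\sqrt n\big)\le(4d+5)^{(d+1)n}\cdot3e^{-cC^2d^2n}\le e^{-n}.$$

Let $\|\Bx\|_2\le1$ and $\By\in S^{n-1}$. The product rule gives
$$\|D_{\Bx,rand}(\By)\|_2\le d\|T\|,\qquad \|D^{(2)}_{\Bx,rand}(\By,\By)\|_2\le d^2\|T\|.$$
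By \eqref{eqn:controlled} and homogeneity in $\Bx$, the same two derivatives of $\Bf_{det}$ have norm at most $n^{\gamma/2}$. Adding the two parts gives \eqref{eqn:norm}. \qed

\section{Compressible vectors: proof of Theorem \ref{theorem:compressible}}\label{section:compressible}

Fix $\Bx\in S^{n-1}$. For $|t|\le1/2$ we have $\tn{t\Bx^{\otimes d}}=|t|$. Since $r\int_\R e^{-\pi r^2t^2}dt=1$, it follows that for $1/R\le r\le1$
$$\Phi_\Bx(r)\le1-\frac1R\int_{-1/2}^{1/2}e^{-\pi t^2}(1-e^{-bt^2})\,dt.$$
The right side is a constant less than one. Lemma \ref{lemma:fourier}, with $\delta=1$ and a small constant $u>0$, gives
\begin{equation}\label{eqn:fixed}
\P\big(\|\Bf(\Bx)\|_2\le u\sqrt n\big)\le e^{-cn}.
\end{equation}

Let $\eta=n^{-0.58}$. For compressible $\Bx$, round each coordinate of $\Bx/\eta$ towards zero to obtain $\Bp\in\Z^n$. As $|x_i-\eta p_i|\le\min(\eta,|x_i|)$,
$$\|\Bx-\eta\Bp\|_2^2\le\eta\|\Bx\|_1\le n^{-0.18},\qquad \|\Bp\|_1\le\|\Bx\|_1/\eta\le n^{0.98}.$$
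At most $(2n+1)^{n^{0.98}}=e^{o(n)}$ points $\Bp$ arise in this way. Choose one compressible vector for each of them. Every compressible vector is within $2n^{-0.09}$ of a chosen one.

By \eqref{eqn:fixed} and Theorem \ref{theorem:norm}, outside an event of exponentially small probability, \eqref{eqn:norm} holds and $\|\Bf\|_2>u\sqrt n$ at all chosen vectors. Then every compressible $\Bx$ satisfies
$$\|\Bf(\Bx)\|_2\ge(u-2C_0Mn^{-0.09})\sqrt n>1,$$
because $M\le2n^{1/12}=o(n^{0.09})$. \qed

\appendix

\section{Proof of Lemma \ref{lemma:fourier}}\label{appendix:fourier}

Markov's inequality and the independence of the $f_l$ give
$$\P\big(\|\Bf(\Bx)\|_2\le u\delta\sqrt n\big)\le e^{\pi u^2n}\prod_{l=1}^{n-1}\E e^{-\pi f_l(\Bx)^2/\delta^2},$$
so it remains to bound one factor.

Let $\xi'$ be an independent copy of $\xi$. Since $\E(\xi-\xi')^2=2$, there is $R\ge1$ such that $b:=4\P(1\le|\xi-\xi'|\le R)$ is positive. Let $Z$ have the law of $|\xi-\xi'|$ conditioned to lie in $[1,R]$. Put $\phi(s)=\E e^{2\pi is\xi}$. The inequality $\cos2\pi v\le1-8\tn{v}^2$ shows that
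$$|\phi(s)|^2=\E\cos\big(2\pi s(\xi-\xi')\big)\le1-2b\,\E\tn{sZ}^2\le\exp\big(-2b\,\E\tn{sZ}^2\big).$$
The deterministic part of $f_l$ affects only the phase of its characteristic function. Hence, by Jensen's inequality,
$$\big|\E e^{2\pi itf_l(\Bx)}\big|=\prod_{I\in[n]^d}|\phi(tx_I)|\le e^{-b\,\E\tn{tZ\Bx^{\otimes d}}^2}\le\E e^{-b\tn{tZ\Bx^{\otimes d}}^2}.$$
Finally, $e^{-\pi v^2/\delta^2}=\delta\int_\R e^{-\pi\delta^2t^2}e^{2\pi itv}dt$. Using Fubini's theorem and taking $tZ$ as the new variable of integration, we conclude that
$$\E e^{-\pi f_l(\Bx)^2/\delta^2}\le\E\,\delta\int_\R\exp\big(-\pi\delta^2t^2-b\tn{tZ\Bx^{\otimes d}}^2\big)\,dt=\E\,\Phi_\Bx(\delta/Z).$$
As $\delta/R\le\delta/Z\le\delta$, the lemma follows. \qed

\end{document}
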